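\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled]{algorithm2e}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\VS}{\mathtt{VS}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\poly}{\mathrm{poly}}
\DeclareMathOperator{\polylog}{polylog}

\title{A Short Analysis of Vertex Sampling for\\ Hypergraph Spectral Sparsification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Khanna, Li, and Putterman reduced spectral sparsification of hypergraphs to effective resistance sampling in ordinary graphs on random vertex subsets. Their reduction rests on one theorem: there is a single weight assignment under which every hyperedge either has small effective resistance or is recovered by the sampling procedure with high probability. Their proof obtains this assignment through minimax duality and a multi-level analysis of families of vertex potentials.

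We give a proof of about two pages in which the assignment is explicit. Up to scaling and a uniform term, \emph{the weight of a multi-edge is the probability that the algorithm samples it}. The proof uses one potential vector, textbook facts about electrical networks, and Markov's inequality. It also sharpens the theorem: for arity $\Theta(r)$, resistance threshold $\theta$, and failure probability $\delta$, it suffices to oversample by $O(1/\theta)$ for $O(r\log(1/\delta))$ rounds.
\end{abstract}

\section{Introduction}

Graph sparsification replaces a graph by a small re-weighted subgraph with nearly the same cuts \cite{BK96} or, more strongly, nearly the same Laplacian quadratic form \cite{ST11}. Spielman and Srivastava \cite{SS11} showed that for the latter purpose it is enough to sample edges according to their effective resistances.

The analogous quantity for a hypergraph $H=(V,E)$ with weights $w_e$ is
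\[
Q_H(x)=\sum_{e\in E}w_e\max_{u,v\in e}(x[u]-x[v])^2,\qquad x\in\R^V .
\]
A re-weighted sub-hypergraph $\widetilde H$ is a \emph{$(1\pm\eps)$ spectral sparsifier} of $H$ if $|Q_{\widetilde H}(x)-Q_H(x)|\le\eps Q_H(x)$ for all $x$. Following the first constructions \cite{SY19,BST19}, sparsifiers of nearly-linear size were obtained by Kapralov, Krauthgamer, Tardos, and Yoshida \cite{KKTY21}, and their size was reduced in \cite{JLS23,Lee23,LZ26}. These nearly-linear constructions start from a \emph{weight assignment}, a device introduced for cuts by Chen, Khanna, and Nagda \cite{CKN20}. Each hyperedge divides its weight among its vertex pairs, and is then sampled according to the resistances in the resulting graph.

\subsection{Sparsification with Restricted Access}

A good weight assignment is usually computed iteratively, which is difficult when the hypergraph is changing or is visible only through a linear sketch. Khanna, Li, and Putterman \cite{KLP25} showed that it need not be computed at all. Their algorithm repeatedly samples a set of vertices, performs resistance sampling in the unweighted clique graph induced on that set, and sets aside the hyperedges that it hits. (For ordinary graphs, vertex sampling appears earlier in \cite{FKN21,CKL22}.) From this they derived nearly-optimal linear sketches, fully dynamic algorithms, and online algorithms. Other approaches include that of Goranci and Momeni \cite{GM25}, whose dynamic sparsifiers lose factors polynomial in the arity, and that of Cohen-Addad, Woodruff, Xie, and Zhou \cite{CWXZ25}, who compute weight assignments in insertion-only streams.

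The algorithm of \cite{KLP25} is short, but its analysis is not. Their Section 5 applies a minimax theorem and the KKT conditions to produce a family of potentials of small ``collective energy.'' Their Section 6 rounds these potentials, builds a hierarchy of stars for each, and follows the hierarchies through several stages of recovery. We know of no other proof.

\subsection{Our Contributions}

We give a direct proof of the main theorem of \cite{KLP25} (Theorem 1.1 there), which we state with explicit parameters.

\begin{theorem}\label{thm:main}
Let $H$ be an unweighted hypergraph with $n$ vertices and at most $m$ hyperedges, let $N=\max\{n,m\}$, and let $\eps\in(0,1)$. There is a randomized algorithm that reduces $(1\pm\eps)$ spectral sparsification of $H$ to sampling multi-edges at $O(\eps^{-2}\log^4N)$ times their effective resistance in a sequence of ordinary graphs. The vertex sets of these graphs are drawn independently of $H$. With probability $1-1/\poly(N)$, the vertex sets have total size $O(n\log^3N)$, and the output is a $(1\pm\eps)$ spectral sparsifier with $O(n\eps^{-2}\log^7N)$ hyperedges.
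\end{theorem}

The substance of this result is the Key Technical Theorem of \cite{KLP25} (Theorem 2.1 there), and our contribution is a new proof of it, in the stronger form of Theorem~\ref{thm:key} below. This proof uses no lemma of \cite{KLP25} and no result on sparsification. It needs no optimization over weight assignments, no collective energy, no rounding, and no hierarchy.

Theorem~\ref{thm:main} then follows as in \cite{KLP25}, from the sampling theorem of \cite{JLS23} and a standard halving recursion \cite{KX16,ADKKP16}. We include that deduction. The sketching, dynamic, and online algorithms of \cite{KLP25} use their Sections 5 and 6 only through the Key Technical Theorem, and we do not revisit those implementations.

\section{Technical Overview}

Fix an integer $r\ge2$. Until we return to Theorem~\ref{thm:main}, all hyperedges have arity in $[r,2r]$. We write $K_e$ for the clique on a hyperedge $e$, and $\Phi(H)$ for the multi-graph formed by all these cliques. Each multi-edge belongs to exactly one $K_e$, and $e$ is its \emph{parent}. A \emph{weight assignment} $W$ gives the multi-edges nonnegative weights $w(f)$ that sum to $1$ over each $K_e$. We denote the weighted multi-graph by $G(W)$, and effective resistance in a graph $G$ by $R^G$.

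\subsection{The Vertex-Sampling Framework}

Algorithm~\ref{alg:VS} is the recovery procedure of \cite{KLP25}, with the number of rounds made a parameter. We group its rounds into $k$ \emph{phases} of $r$ rounds each.

\medskip
\begin{algorithm}[H]
\caption{$\VS(H,\lambda,k)$}\label{alg:VS}
$E_1\gets$ the hyperedges of $H$.\\
\For{$t=1,\dots,kr$}{
Draw $S_t\subseteq V$, including each vertex independently with probability $1/r$.\\
$G_t\gets$ the subgraph of $\Phi(E_t)$ induced on $S_t$, with unit weights.\\
Sample each $f\in G_t$ independently with probability $p_t(f)=\min\{1,\lambda R^{G_t}(f)\}$.\\
\emph{Recover} the parents of the sampled multi-edges, and remove them from $E_t$ to get $E_{t+1}$.
}
\Return{\rm all recovered hyperedges.}
\end{algorithm}

\begin{theorem}[Key Technical Theorem]\label{thm:key}
Let $\theta>0$ and $\lambda\ge640/\theta$. For every hypergraph $H$ with arities in $[r,2r]$ there is a weight assignment $W^*$, with positive weights, such that every $e\in H$ satisfies at least one of the following:
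\begin{enumerate}[label=(\alph*)]
\item $\max_{u,v\in e}R^{G(W^*)}(u,v)\le\theta$;
\item $\Pr[e\in\VS(H,\lambda,k)]\ge1-(7/8)^k$ for every $k\ge1$.
\end{enumerate}
\end{theorem}

Taking $k=\Theta(\log(nm))$ gives the statement in \cite{KLP25}, which allows $\lambda=\theta^{-1}\polylog(n,m)$ and $r\polylog(n,m)$ rounds.

\subsection{Overview of the Key Technical Theorem}

Suppose that $e$ has large resistance under some weight assignment. Then a potential $x$ of small energy separates some vertex $u\in e$ from half of $e$. With constant probability, one round of a phase samples $u$ together with a vertex $v$ of that half. We would like $x$ to certify that $R^{G_t}(u,v)\ge1/\lambda$ in this round, which forces $e$ to be recovered.

Consider how often a multi-edge is present in the rounds of a phase that sample $u$. A multi-edge not touching $u$ is present at most $r\cdot r^{-3}=r^{-2}$ times in expectation, and uniform weights pay for this. A multi-edge touching $u$ may be present $r\cdot r^{-2}=r^{-1}$ times, which is too many by a factor of $r$.

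Two observations remove this factor. First, if $R^{G_t}(u,v)\le1/\lambda$, then we can lower the conductance of every multi-edge $f$ at $u$ from $1$ to $p_t(f)$, and the resistance stays at most $2/\lambda$. Such an $f$ therefore needs weight only $\sum_t\E[p_t(f)]$, which is the probability that it is sampled. Second, these probabilities sum to $O(1)$ over each hyperedge, because a hyperedge is removed as soon as it is hit. So they can serve as the weights, and they do not depend on $e$, $u$, or $x$.

\paragraph{Relation to earlier ideas.}
Choosing a vertex far from half of its hyperedge, and treating the multi-edges at that vertex separately, are both taken from the star argument of \cite[Section 6]{KLP25}. Weights built by averaging leverage scores over iterations appear in \cite[Section 2]{JLS23}, for a different process that re-weights the entire hypergraph. The bound on a current by a resistance in Lemma~\ref{lem:current} is classical. What we add is the choice of weights and the discounting of the multi-edges at $u$.

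\subsection{Organization}

Section~\ref{sec:prelim} lists the facts we use. Section~\ref{sec:vs} derives Theorem~\ref{thm:key} from three short lemmas and then deduces Theorem~\ref{thm:main}. Section~\ref{sec:lemmas} proves the lemmas.

\section{Preliminaries}\label{sec:prelim}

For $x\in\R^V$ and a multi-edge $f=(a,b)$, let $\Delta_f(x)=(x[a]-x[b])^2$. The \emph{energy} of $x$ under a weight assignment $W$ is $\Ecal^W(x)=\sum_fw(f)\Delta_f(x)$. Let $\chi_{uv}=\mathbf 1_u-\mathbf 1_v$. For distinct $u,v$ in one component of a graph with Laplacian $L$, the effective resistance is $R(u,v)=\chi_{uv}^TL^\dagger\chi_{uv}$. The following facts are standard (see, e.g., \cite{LP16}).

\begin{enumerate}[label=(E\arabic*)]
\item \emph{Dirichlet's principle.} $1/R(u,v)=\min\{x^TLx: x[u]=1,\ x[v]=0\}$.
\item \emph{Rayleigh monotonicity.} Deleting edges or vertices cannot decrease the resistance between two remaining vertices.
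\item \emph{Maximum principle.} The vector $y=L^\dagger\chi_{uv}$ satisfies $Ly=\chi_{uv}$, and $y[v]\le y[a]\le y[u]$ for every $a$ in the component of $u$.
\item \emph{Foster's theorem.} In a multi-graph with unit weights, $\sum_fR(f)$ is at most the number of vertices.
\end{enumerate}

\section{Spectral Hypergraph Sparsification by Vertex Sampling}\label{sec:vs}

\subsection{Proof of the Key Technical Theorem}

Fix $H$ and $\lambda$, and set $p_t(f)=0$ whenever $f\notin G_t$.

\begin{definition}
For $f\in\Phi(H)$, let $q(f)=\sum_{t=1}^r\E[p_t(f)]$, where the expectation is over a run of $\VS(H,\lambda,1)$. Since $f$ is sampled at most once, this is the probability that it is sampled in the first phase.
\end{definition}

\begin{lemma}[Budget Lemma]\label{lem:budget}
Every hyperedge $g\in H$ satisfies $\sum_{f\in K_g}q(f)\le15/2$.
\end{lemma}

\begin{lemma}[Current Lemma]\label{lem:current}
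Let $G$ be a multi-graph with unit weights, and let $p(f)=\min\{1,\lambda R^G(f)\}$. If $u\ne v$ and $R^G(u,v)\le1/\lambda$, then every $x$ satisfies
\[
\sum_{f\in G:\,u\in f}p(f)\Delta_f(x)+\sum_{f\in G:\,u\notin f}\Delta_f(x)\ \ge\ \frac\lambda2\,(x[u]-x[v])^2 .
\]
\end{lemma}

\begin{lemma}[Monotonicity Lemma]\label{lem:mono}
If $e\in H'\subseteq H$, then $\Pr[e\in\VS(H',\lambda,1)]\ge\Pr[e\in\VS(H,\lambda,1)]$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:key}]
\textbf{The weights.} For each hyperedge $g$, give every $f\in K_g$ weight $q(f)/10$, and spread the rest of the unit weight evenly over $K_g$. The rest is at least $1/4$ by Lemma~\ref{lem:budget}, and $|K_g|<2r^2$. This defines a weight assignment $W^*$ with
\begin{equation}\label{eq:weights}
w^*(f)\ \ge\ \frac{q(f)}{10}+\frac1{8r^2}\ \ge\ \frac{q(f)+r^{-2}}{10}.
\end{equation}

\textbf{The potential.} Suppose $e$ violates (a). By (E1) there are $u,u'\in e$ and $x\in\R^V$ with $x[u]=1$, $x[u']=0$, and $\Ecal^{W^*}(x)<1/\theta\le\lambda/640$. Let $B=\{v\in e:x[v]\le1/2\}$. After replacing $x$ by $\mathbf 1-x$ and exchanging $u$ with $u'$ if necessary, we have $|B|\ge|e|/2\ge r/2$. Note that $u\notin B$.

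\textbf{The first phase.} Define the random variable
\[
Z=\sum_{t\le r:\ u\in S_t}\Bigg(\sum_{f\in G_t:\,u\in f}p_t(f)\Delta_f(x)+\sum_{f\in G_t:\,u\notin f}\Delta_f(x)\Bigg).
\]
If $u\in f$, the expected coefficient of $\Delta_f(x)$ in $Z$ is $q(f)$. If $u\notin f$, then $f$ contributes in round $t$ only when three given vertices lie in $S_t$, so its expected coefficient is at most $r\cdot r^{-3}$. By \eqref{eq:weights}, $\E[Z]\le10\,\Ecal^{W^*}(x)<\lambda/64$. Markov's inequality gives
\begin{equation}\label{eq:markov}
\Pr[Z\ge\lambda/8]\le1/8 .
\end{equation}

Call round $t$ \emph{good} if $S_t$ contains $u$ and meets $B$. The rounds are good independently, each with probability at least $\frac1r\big(1-(1-\frac1r)^{r/2}\big)\ge\frac1r(1-\exp(-1/2))\ge\frac1{3r}$. Hence
\begin{equation}\label{eq:good}
\Pr[\text{some round }t\le r\text{ is good}]\ge1-\exp(-1/3)\ge1/4 .
\end{equation}

Suppose that round $t\le r$ is good and that $e$ is not recovered in the first phase. Pick $v\in S_t\cap B$. The multi-edge $f=(u,v)$ of $K_e$ lies in $G_t$ and is not sampled. So $p_t(f)<1$, that is, $R^{G_t}(u,v)<1/\lambda$. Lemma~\ref{lem:current} applied to $G_t$ now gives $Z\ge\frac\lambda2\cdot\frac14=\lambda/8$. By \eqref{eq:markov} and \eqref{eq:good}, the first phase therefore recovers $e$ with probability at least $1/4-1/8=1/8$.

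\textbf{The later phases.} Condition on any history in which $e$ is still present at the start of a phase. That phase is a fresh run of $\VS(H',\lambda,1)$ for some $H'\subseteq H$ containing $e$. By Lemma~\ref{lem:mono} it recovers $e$ with probability at least $1/8$. Thus $e$ survives $k$ phases with probability at most $(7/8)^k$, which is (b).
\end{proof}

\subsection{Sparsification via Vertex Sampling}

Like \cite{KLP25}, we use the following result to turn resistance bounds into sparsifiers.

\begin{theorem}[Jambulapati, Liu, and Sidford \cite{JLS23}]\label{thm:JLS}
For every $c\ge1$ there is a constant $C\ge1$ with the following property. Let $H$ be an unweighted hypergraph with at most $N$ vertices and at most $N$ hyperedges, let $W$ be a weight assignment with positive weights, let $\eta\in(0,1)$, and put $\rho=C\eta^{-2}\log_2^2N$. Keep each hyperedge $e$ independently with some probability
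\[
\pi_e\ge\min\Big\{1,\ \rho\max_{u,v\in e}R^{G(W)}(u,v)\Big\},
\]
and give it weight $1/\pi_e$ if it is kept. The result is a $(1\pm\eta)$ spectral sparsifier of $H$ with probability at least $1-N^{-c}$.
\end{theorem}

This is the guarantee of \cite{JLS23} for sampling by group leverage score overestimates, applied to the incidence matrix of $\Phi(H)$ after padding $V$ to $N$ vertices. That matrix has at most $N^3$ rows, in groups of size at most $N^2$.

Fix a constant $c\ge1$, let $N=\max\{n,m\}$, and set
\[
\ell=\lceil(c+1)\log_2N\rceil,\quad k=\lceil8(c+1)\ln N\rceil,\quad\eta=\frac{\eps}{2\ell},\quad\rho=C\eta^{-2}\log_2^2N,\quad\lambda=1280\rho .
\]
Algorithm~\ref{alg:sparsify} is the outer loop of \cite{KLP25} with these parameters.

\medskip
\begin{algorithm}[H]
\caption{$\mathtt{Sparsify}(H,\eps)$}\label{alg:sparsify}
$H_0\gets H$.\\
\For{$i=0,\dots,\ell-1$}{
$F_i\gets\VS(H_i,\lambda,k)$.\\
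Form $H_{i+1}$ by keeping each hyperedge of $H_i\setminus F_i$ independently with probability $1/2$.
}
\Return{$\bigcup_{i<\ell}2^i\cdot F_i$.}
\end{algorithm}

\begin{lemma}\label{lem:sparsify}
Let $H$ have arities in $[r,2r]$. With probability at least $1-(2\ell+3)N^{-c}$, the vertex samples drawn by Algorithm~\ref{alg:sparsify} have total size at most $2n\ell k$, and the output is a $(1\pm\eps)$ spectral sparsifier of $H$ with at most $6\lambda n\ell k$ hyperedges.
\end{lemma}

\begin{proof}
\textbf{Accuracy.} Condition on $H_i$, and let $W^*$ be given by Theorem~\ref{thm:key} for $H_i$ and $\theta=1/(2\rho)$. Except with probability $N(7/8)^k\le N^{-c}$, the set $F_i$ contains every hyperedge that violates (a). Condition on such an $F_i$. Then Theorem~\ref{thm:JLS} applies with $\pi_e=1$ on $F_i$ and $\pi_e=1/2$ elsewhere. So except with a further probability $N^{-c}$,
\[
|Q_{F_i}(x)+2Q_{H_{i+1}}(x)-Q_{H_i}(x)|\le\eta\,Q_{H_i}(x)\qquad\text{for all }x .
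\]
Suppose this holds at every level, and let $Q_i=\sum_{j<i}2^jQ_{F_j}+2^iQ_{H_i}$. Then $|Q_{i+1}-Q_i|\le\eta2^iQ_{H_i}\le\eta Q_i$ pointwise. Since $Q_0=Q_H$ and $\eta\ell=\eps/2$, we get $|Q_\ell-Q_H|\le\eps Q_H$. Finally, $H_\ell$ is empty except with probability $N2^{-\ell}\le N^{-c}$, and then $Q_\ell$ is the energy function of the output.

\textbf{Size.} The total size of the $\ell kr$ vertex samples is binomial with mean $n\ell k$. By a Chernoff bound it is at most $2n\ell k$, except with probability $\exp(-n\ell k/3)\le N^{-c}$. Condition on vertex samples that meet this bound, and put $\mu=2\lambda n\ell k$. Let $X$ be the total number of sampled multi-edges, which bounds the size of the output. Given the past, a round with vertex sample $S$ multiplies $2^X$ by an expected factor of $\prod_f(1+p_t(f))\le\exp(\lambda|S|)$, by (E4). Hence $\E[2^X]\le\exp(\mu)$, and $\Pr[X\ge3\mu]\le8^{-\mu}\exp(\mu)\le\exp(-\mu)\le N^{-c}$.
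\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Hyperedges of arity $1$ do not affect $Q_H$, so we discard them. For $j=1,\dots,\lfloor\log_2n\rfloor$, run Algorithm~\ref{alg:sparsify} with $r=2^j$ on the hyperedges of arity in $[2^j,2^{j+1})$, and return the union of the outputs. Since $Q_H$ is a sum over hyperedges, a union of sparsifiers of the classes is a sparsifier of $H$. The bounds follow from Lemma~\ref{lem:sparsify}, as $\ell,k=O(\log N)$ and $\lambda=O(\eps^{-2}\log^4N)$. The failure probability is $O(N^{-c}\log^2N)$, where $c$ is an arbitrary constant.
\end{proof}

\section{Proofs of the Three Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of the Budget Lemma (Lemma~\ref{lem:budget})]
For $t\le r$ and $f\in K_g$, let $A_{t,f}$ be the event that $f$ is sampled in round $t$ and $S_t\cap g$ consists of just the two endpoints of $f$. These events are pairwise disjoint: $g$ is recovered in at most one round, and within a round different $f$ prescribe different sets $S_t\cap g$.

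Fix $t$ and $f$, and let $U$ be the set of vertices of $g$ that are not endpoints of $f$. Condition on all earlier rounds and on $S_t\setminus U$. This determines whether $f\in G_t$, and leaves $p_t(f)$ a function of $S_t\cap U$. By (E2), this function is largest when $S_t\cap U=\emptyset$. That outcome has probability $(1-1/r)^{|U|}\ge(1-1/r)^{2r-2}\ge\exp(-2)\ge2/15$. Averaging over the conditioning,
\[
\Pr[A_{t,f}]=\E\big[p_t(f)\,\mathbf 1\{S_t\cap U=\emptyset\}\big]\ge\tfrac2{15}\,\E[p_t(f)] .
\]
Summing over $t$ and $f$ gives $1\ge\frac2{15}\sum_{f\in K_g}q(f)$.
\end{proof}

\begin{proof}[Proof of the Current Lemma (Lemma~\ref{lem:current})]
Let $L$ be the Laplacian of $G$, and let $y=L^\dagger\chi_{uv}$. Orient the multi-edges so that those at $u$ point away from $u$, and let $\phi(f)=y[a]-y[b]$ be the current on $f=(a,b)$. From $Ly=\chi_{uv}$ we get
\begin{equation}\label{eq:flow}
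\sum_{f:\,u\in f}\phi(f)=1,\qquad\sum_f\phi(f)^2=R^G(u,v),\qquad\sum_{f=(a,b)}\phi(f)\,(x[a]-x[b])=x[u]-x[v].
\end{equation}

Consider a multi-edge $f=(u,a)$. By (E3), $0\le\phi(f)\le y[u]-y[v]=R^G(u,v)\le1/\lambda$. Next let $z=L^\dagger\chi_{ua}$. The symmetry of $L^\dagger$ and (E3) for $z$ give
\[
\phi(f)=\chi_{ua}^TL^\dagger\chi_{uv}=z[u]-z[v]\le z[u]-z[a]=R^G(f).
\]
Together these say that $0\le\phi(f)\le p(f)/\lambda$. Also $p(f)>0$. By the first two identities of \eqref{eq:flow},
\[
\sum_{f:\,u\in f}\frac{\phi(f)^2}{p(f)}+\sum_{f:\,u\notin f}\phi(f)^2\ \le\ \frac1\lambda\sum_{f:\,u\in f}\phi(f)+R^G(u,v)\ \le\ \frac2\lambda .
\]
Applying Cauchy--Schwarz to the third identity now yields
\[
(x[u]-x[v])^2\le\frac2\lambda\Bigg(\sum_{f:\,u\in f}p(f)\Delta_f(x)+\sum_{f:\,u\notin f}\Delta_f(x)\Bigg).\qedhere
\]
\end{proof}

\begin{proof}[Proof of the Monotonicity Lemma (Lemma~\ref{lem:mono})]
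Run the algorithm on $H$ and on $H'$ with the same sets $S_t$ and the same independent uniform variables $\xi_t(f)\in(0,1)$, where a run samples $f$ in round $t$ if $\xi_t(f)$ is at most its sampling probability. We mark the run on $H'$ with primes, and show by induction that $E'_t\subseteq E_t$.

This holds for $t=1$. If it holds for $t$, then $G'_t\subseteq G_t$, so $p'_t(f)\ge p_t(f)$ for all $f\in G'_t$ by (E2). Thus any hyperedge of $E'_t$ that the run on $H$ recovers in round $t$ is also recovered by the run on $H'$, and $E'_{t+1}\subseteq E_{t+1}$. In particular, $e\notin E_{r+1}$ implies $e\notin E'_{r+1}$.
\end{proof}

\begin{remark}
The same coupling shows that Theorem~\ref{thm:key} remains true, with the same $W^*$, if Algorithm~\ref{alg:VS} samples multi-edges independently with probabilities larger than those prescribed. Overestimates of the resistances therefore suffice.
\end{remark}

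\end{document}
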